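\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\conn}{\leftrightarrow}

\title{\bf A short proof of pointwise two-point function estimates and mean-field behaviour for long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider long-range percolation on $\Z^d$ with a kernel of order $\|x-y\|^{-d-\alpha}$, where $0<\alpha<1$. Hutchcroft determined the critical and slightly subcritical two-point functions of this model up to constants. He deduced that the critical triangle diagram is finite when $\alpha<d/3$, and that its divergence is at most logarithmic when $\alpha=d/3$. We give a short proof of these results that uses no percolation theory beyond the BK inequality and the sharpness of the phase transition. In particular, we need neither the spatially averaged two-point estimates nor the universal tightness theorem on which the original proof rests. The starting point is the inequality $\E[X^2]\leq 3(\E X)^2$ for the number $X$ of connected pairs of vertices in a box.
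\end{abstract}

\section{Introduction}

Let $d\geq1$, let $\|\cdot\|$ be the $\ell^\infty$ norm, and let $J:\Z^d\to[0,\infty)$ be a \textbf{kernel} with $J(0)=0$, $J(x)=J(-x)$, and
\begin{equation}\label{eq:kernel}
c\|x\|^{-d-\alpha}\leq J(x)\leq C\|x\|^{-d-\alpha}\qquad\text{for all }x\neq0,
\end{equation}
where $\alpha$, $c$ and $C$ are positive constants. Under the \textbf{long-range percolation} measure $\P_\beta$, the edges $\{x,y\}$ are independently \textbf{open} with probabilities $1-e^{-\beta J(y-x)}$. We write $x\conn y$ if an open path joins $x$ to $y$, and call $K=\{x:0\conn x\}$ the \textbf{cluster} of the origin. The \textbf{critical value} $\beta_c$ is the infimum of those $\beta$ for which $\P_\beta(|K|=\infty)>0$. The \textbf{two-point function}, \textbf{susceptibility} and \textbf{triangle diagram} are
\[
\tau_\beta(x)=\P_\beta(0\conn x),\qquad
\chi(\beta)=\sum_x\tau_\beta(x),\qquad
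\nabla_\beta=\sum_{x_1+x_2+x_3=0}\tau_\beta(x_1)\tau_\beta(x_2)\tau_\beta(x_3).
\]
The symbols $\preceq$, $\succeq$ and $\asymp$ hide positive constants that depend only on $d$, $\alpha$, $c$ and $C$.

The \emph{triangle condition} $\nabla_{\beta_c}<\infty$ forces several critical exponents to take their mean-field values \cite{AN,BA}. It was verified for sufficiently spread-out long-range models with $d>\min\{6,3\alpha\}$ by means of the lace expansion \cite{HHS,CS}. For $\alpha<1$, Hutchcroft \cite{Hpointwise} removed the spread-out assumption and also treated the marginal case $d=3\alpha$. The purpose of this paper is to give a short proof of his theorems. The first is \cite[Theorem 1.1]{Hpointwise}, which we state with explicit powers of the logarithm.

\begin{theorem}[Mean-field behaviour]\label{thm:triangle}
Suppose that \eqref{eq:kernel} holds with $0<\alpha<1$ and $\alpha\leq d/3$.
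\begin{enumerate}
\item If $\alpha<d/3$ then $\nabla_{\beta_c}<\infty$.
\item If $\alpha=d/3$, so that $d\in\{1,2\}$, then $\nabla_{\beta_c-\eps}\preceq\log(1/\eps)$ for all small $\eps>0$.
\end{enumerate}
Put $\kappa=0$ in the first case and $\kappa=2$ in the second. Then, for all small $\eps>0$ and all large $n$,
\begin{gather*}
\frac1\eps\preceq\chi(\beta_c-\eps)\preceq\frac1\eps\Bigl(\log\frac1\eps\Bigr)^{\kappa},\qquad
\eps\preceq\P_{\beta_c+\eps}(|K|=\infty)\preceq\eps\Bigl(\log\frac1\eps\Bigr)^{\kappa},\\
\frac{(\log n)^{-\kappa}}{\sqrt n}\preceq\P_{\beta_c}(|K|\geq n)\preceq\frac{(\log n)^{\kappa}}{\sqrt n}.
\end{gather*}
\end{theorem}

\medskip\noindent\textbf{The two-point function at and below criticality.}
Theorem \ref{thm:triangle} follows from an estimate that holds for every $\alpha<1$, whether or not the model is mean-field. For real $R>0$ let $\Lambda_R=\{x\in\Z^d:\|x\|\leq R\}$. The \textbf{correlation length} is
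\[
\xi(\beta)=\inf\Bigl\{R\geq1:\sum_{x\in\Lambda_R}\tau_\beta(x)\geq\tfrac12\chi(\beta)\Bigr\},
\]
with $\xi(\beta_c)=\infty$. The next theorem combines \cite[Theorems 1.4 and 1.5]{Hpointwise}. Its critical case confirms the prediction of Sak \cite{Sak} in this range of $\alpha$.

\begin{theorem}[The two-point function]\label{thm:twopoint}
Suppose that \eqref{eq:kernel} holds with $0<\alpha<1$. Then $\chi(\beta)\asymp\xi(\beta)^\alpha$ for $0\leq\beta\leq\beta_c$, and
\[
\tau_\beta(x)\asymp\|x\|^{-d+\alpha}\left(1\vee\frac{\|x\|}{\xi(\beta)}\right)^{-2\alpha}
\asymp\begin{cases}\|x\|^{-d+\alpha}&\text{if }\|x\|\leq\xi(\beta),\\
\chi(\beta)^2\|x\|^{-d-\alpha}&\text{if }\|x\|>\xi(\beta)\end{cases}
\]
for $\beta_c/2\leq\beta\leq\beta_c$ and $x\neq0$. In particular, $\tau_{\beta_c}(x)\asymp\|x\|^{-d+\alpha}$.
\end{theorem}

\medskip\noindent\textbf{Earlier proofs.}
The proof in \cite{Hpointwise} has three substantial inputs. The first is the spatially averaged bound $\sum_{x\in\Lambda_R}\tau_{\beta_c}(x)\preceq R^\alpha$. This is the main theorem of \cite{Hsharp}, where it is obtained by renormalization along a hierarchical decomposition of the kernel. The second is the matching lower bound of B\"aumler and Berger \cite{BB}. The third is the universal tightness theorem of \cite{Hpower}, together with the bound of \cite{Hhier} on the largest cluster in a box. From these, the critical upper bound is derived by an induction on scales, and the subcritical upper bound by a separate bootstrap.

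Hutchcroft later developed a renormalization group method \cite{LRP1,LRP2,LRP3} for kernels that are sufficiently regular functions of a norm. It gives mean-field behaviour for all $d>3\alpha$, starting from a short bootstrap argument \cite{LRP1}. It also gives pointwise two-point estimates under a correlation length condition that holds when $\alpha<1$ \cite{LRP2} and, with considerably more work, the exact logarithmic corrections when $d=3\alpha<6$ \cite{LRP3}. Those papers prove much that we do not. Our aim is a single elementary argument for Theorems \ref{thm:triangle} and \ref{thm:twopoint}, valid under \eqref{eq:kernel} alone, in which the cases $\alpha\geq d/3$ of the two-point estimate cost nothing extra.

\medskip\noindent\textbf{About the proof.}
We use none of the three inputs above. Let $X$ be the number of pairs of points that are connected \emph{inside} a box. Uncrossing two paths shows that $\E[X^2]\leq3(\E X)^2$. This takes the place of universal tightness, and it lets us bound $\E X$ by one renormalization step, without ever studying the largest cluster. A convolution inequality then shows that paths with edges of length at most $r$ rarely travel much further than $r$. Splitting a path at its longest edge gives the critical and subcritical upper bounds together. Thus the passage from a box to the whole lattice, which is the main difficulty of \cite{Hsharp}, happens in the same step as the passage from averaged to pointwise bounds.

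Several of the ideas have antecedents. Lemma \ref{lem:pairs} is a percolation analogue of Lebowitz's inequality \cite{Lebowitz} and rests on a standard pairing fact from graph theory; we claim no novelty for the inequality itself. Showing that an excess at one scale would persist at larger scales, contradicting sharpness, is the strategy of \cite{Hhier}. There it is applied to the largest cluster, and a second renormalization lemma treats the susceptibility. Lemma \ref{lem:exit} is an inequality of Simon--Lieb type \cite{Simon,Lieb,DCT}, and its weights are those obtained in \cite{BB,Hpointwise} by averaging over boxes. Deducing pointwise estimates from the decay of a model with cut-off is the approach of \cite{LRP2}, and our use of the longest edge is a discrete version of differentiating in the cut-off. For the lower bound we join two boxes by one edge, as in \cite{Hpointwise}. Like that paper, we quote the general inequalities of \cite{Htriangle} to pass from the triangle diagram to critical exponents.

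\section{Proof}

From now on we assume \eqref{eq:kernel} with $0<\alpha<1$. We use two classical facts. The \emph{BK inequality} \cite[Section 2.3]{Grimmett} states that $\P(A\circ B)\leq\P(A)\P(B)$ for increasing events $A$ and $B$, where $A\circ B$ is the event that they are witnessed by disjoint finite sets of open edges. \emph{Sharpness of the phase transition} \cite{AB,AN,DCT} states that $\chi(\beta)<\infty$ if and only if $\beta<\beta_c$.

We omit $\beta$ from the notation when it is fixed. The \textbf{length} of an edge $\{u,v\}$ is $\|u-v\|$. We write $*$ for convolution on $\Z^d$ and $\|f\|_1=\sum_x|f(x)|$.

\subsection{Clusters inside a box}

Let $K_R$ be the set of points joined to $0$ by an open path that stays in $\Lambda_R$. We first bound two moments of its size.

\begin{prop}\label{prop:box}
We have $\beta_c\asymp1$. Moreover, for all $0\leq\beta\leq\beta_c$ and $R\geq1/3$,
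\[
\E_\beta|K_R|\preceq R^\alpha\qquad\text{and}\qquad\E_\beta\bigl[|K_R|^2\bigr]\preceq R^{(d+3\alpha)/2}.
\]
\end{prop}

For a finite set $A\subseteq\Z^d$, let $X_A$ be the number of ordered pairs $(x,y)\in A\times A$, including those with $x=y$, that are joined by an open path in $A$. Equivalently, $X_A$ is the sum of the squared sizes of the clusters of the configuration restricted to $A$.

\begin{lemma}\label{lem:pairs}
For every $\beta\geq0$ and every finite set $A$ we have $\E[X_A^2]\leq3(\E X_A)^2$.
\end{lemma}

\begin{proof}
All connections in this proof are inside $A$. Suppose that $x_1\conn x_2$ and $x_3\conn x_4$, where the points need not be distinct. Among all ways of splitting the four points into two pairs and joining each pair by an open path, choose one that uses the fewest steps in total. The two paths share no edge. Indeed, deleting a common edge $\{u,v\}$ from both would leave four paths starting at $x_1,\dots,x_4$, of which two end at $u$ and two end at $v$. Joining these at $u$ and at $v$ would give a pairing with fewer steps.

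Writing $p_{ij}=\P(x_i\conn x_j)$, we deduce from the BK inequality that
\[
\P(x_1\conn x_2,\ x_3\conn x_4)\leq p_{12}p_{34}+p_{13}p_{24}+p_{14}p_{23}.
\]
Now sum over $x_1,\dots,x_4\in A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:box}]
Counting paths gives $\beta_c\geq1/\|J\|_1\succeq1$. Fix $0<\beta<\beta_c$, let $m_n=\E X_{\{1,\dots,n\}^d}$, and let $L$ be the least positive integer with $L^{d-\alpha}\geq576$. We claim that
\begin{equation}\label{eq:claim}
c\beta m_n<2(Ln)^{d+\alpha}\qquad\text{for all }n\geq1.
\end{equation}

Suppose that this fails for some $n$, so that $t:=c\beta(Ln)^{-d-\alpha}$ satisfies $tm_n\geq2$. Tile the cube $Q=\{1,\dots,Ln\}^d$ by $L^d$ cubes of side $n$, and condition on the edges that have both ends in one tile. Take distinct tiles $A$ and $B$, with cluster sizes $(a_i)$ and $(b_j)$, and put $Y=\sqrt{X_AX_B}$. An open edge joins the $i$th cluster of $A$ to the $j$th cluster of $B$ with conditional probability at least $1-e^{-ta_ib_j}$. Since $a_ib_j\leq Y$ and $s\mapsto(1-e^{-ts})/s$ is decreasing, the conditional expected number of pairs in $A\times B$ that are connected in $Q$ is at least
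\[
\sum_{i,j}a_ib_j\bigl(1-e^{-ta_ib_j}\bigr)\geq\frac{1-e^{-tY}}{Y}\sum_{i,j}a_i^2b_j^2=Y\bigl(1-e^{-tY}\bigr).
\]
By Lemma \ref{lem:pairs} and the Paley--Zygmund inequality, each of the independent variables $X_A$ and $X_B$ is at least $m_n/2$ with probability at least $1/12$. When both are, we have $tY\geq1$ and hence $Y(1-e^{-tY})\geq m_n/4$. So each ordered pair of distinct tiles contributes at least $m_n/(4\cdot12^2)=m_n/576$ to $m_{Ln}$. A tile paired with itself contributes at least $m_n$. Therefore
\[
m_{Ln}\geq\frac{L^{2d}}{576}\,m_n\geq L^{d+\alpha}m_n.
\]
It follows that \eqref{eq:claim} also fails for $Ln$, and by induction that $m_{L^kn}\geq L^{k(d+\alpha)}m_n$ for all $k$. This is impossible, because $m_{L^kn}\leq(L^kn)^d\chi(\beta)$ and $\chi(\beta)<\infty$. Hence \eqref{eq:claim} holds.

As $m_1=1$, the case $n=1$ of \eqref{eq:claim} shows that $\beta_c\preceq1$. Each $m_n$ is continuous and increasing in $\beta$, so letting $\beta\uparrow\beta_c$ in \eqref{eq:claim} gives $m_n\preceq n^{d+\alpha}$ for all $\beta\leq\beta_c$.

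Finally, let $X=X_{\Lambda_{2R}}$, so that $\E X\preceq R^{d+\alpha}$, and let $(a_i)$ be the cluster sizes in $\Lambda_{2R}$. Every $y\in\Lambda_R$ has $y+\Lambda_R\subseteq\Lambda_{2R}$, so translation invariance gives $|\Lambda_R|\,\E[|K_R|^p]\leq\E\sum_ia_i^{p+1}$ for $p=1,2$. Since $|\Lambda_R|\geq R^d$ and $\sum_ia_i^3\leq X^{3/2}$, we obtain
\[
R^d\,\E|K_R|\leq\E X\preceq R^{d+\alpha},\qquad
R^d\,\E\bigl[|K_R|^2\bigr]\leq\E\bigl[X^{3/2}\bigr]\leq\E[X^2]^{3/4}\preceq R^{3(d+\alpha)/2},
\]
where the last step uses Lemma \ref{lem:pairs} again.
\end{proof}

\subsection{Pointwise upper bounds}

For $0\leq\beta\leq\beta_c$ and $r>0$ define
\[
\ell=\chi(\beta)^{1/\alpha}\in[1,\infty]\qquad\text{and}\qquad
g(r)=r^{-d-\alpha}(r\wedge\ell)^{2\alpha}=r^{-d+\alpha}\Bigl(1\vee\frac r\ell\Bigr)^{-2\alpha}.
\]
We shall see in Corollary \ref{cor:xi} that $\ell\asymp\xi(\beta)$, so the next proposition is the upper bound of Theorem \ref{thm:twopoint}.

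\begin{prop}\label{prop:upper}
For all $0\leq\beta\leq\beta_c$ and $x\neq0$ we have $\tau_\beta(x)\preceq g(\|x\|)$.
\end{prop}

For $1\leq r\leq\infty$, write $x\conn_ry$ if $x$ and $y$ are joined by an open path all of whose edges have length at most $r$. Define
\[
\tau^{(r)}(x)=\P(0\conn_rx),\qquad
\sigma_R(x)=\P(x\in K_R),\qquad
W_{r,R}(x)=\beta J(x)\Bigl(1\wedge\frac{\|x\|}R\Bigr)\one(\|x\|\leq r).
\]
Since $0<\alpha<1$, we have $\sum_{\|x\|\leq s}\|x\|J(x)\preceq s^{1-\alpha}$ and $\sum_{\|x\|>s}J(x)\preceq s^{-\alpha}$ for all $s>0$. For $\beta\leq\beta_c$ it follows that
\begin{equation}\label{eq:W}
\|W_{r,R}\|_1\preceq r^{1-\alpha}/R\qquad\text{and}\qquad\|W_{\infty,R}\|_1\preceq R^{-\alpha}.
\end{equation}

\begin{lemma}\label{lem:exit}
Let $1\leq r\leq\infty$ and $R>0$. If $\|\sigma_R\|_1\|W_{r,R}\|_1<1$ then, pointwise,
\[
\tau^{(r)}\leq\sum_{k=0}^\infty(\sigma_R*W_{r,R})^{*k}*\sigma_R.
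\]
\end{lemma}

\begin{proof}
Suppose that $0\conn_rx$ but $x\notin K_R$, and take a simple path witnessing the connection. Consider its steps $(u,v)$ up to and including the first one that ends outside $\Lambda_R$. Their lengths sum to more than $R$, so their weights $1\wedge(\|v-u\|/R)$ sum to at least $1$. For each of these steps, the path witnesses the event
\[
E_{u,v}=\{u\in K_R\}\circ\{\{u,v\}\text{ is open}\}\circ\{v\conn_rx\}.
\]
Consequently, in every configuration,
\[
\one(0\conn_rx)\leq\one(x\in K_R)+\sum_{u,v:\,0<\|v-u\|\leq r}\Bigl(1\wedge\frac{\|v-u\|}R\Bigr)\one(E_{u,v}).
\]
Taking expectations and applying the BK inequality gives $\tau^{(r)}\leq\sigma_R+\sigma_R*W_{r,R}*\tau^{(r)}$. Now iterate. As $\tau^{(r)}\leq1$, the remainder after $k$ iterations is at most $(\|\sigma_R\|_1\|W_{r,R}\|_1)^k$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
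Let $1\leq r<\infty$ and take $R=Mr$ with $M\geq1$. By Proposition \ref{prop:box} and \eqref{eq:W},
\[
\|\sigma_R\|_1\|W_{r,R}\|_1\preceq R^\alpha r^{1-\alpha}/R=M^{\alpha-1}.
\]
Since $\alpha<1$, we can fix $M=M(d,\alpha,c,C)$ so that the left-hand side is at most $1/(2e^2)$. For non-negative $f$ put $N(f)=\sum_ye^{\|y\|/R}f(y)$. Then $N(f*h)\leq N(f)N(h)$. Also $N(f)\leq e\|f\|_1$ whenever $f$ is supported in $\Lambda_R$, as $\sigma_R$ and $W_{r,R}$ are. Thus $N(\sigma_R*W_{r,R})\leq1/2$, and Lemma \ref{lem:exit} gives
\begin{equation}\label{eq:decay}
\sum_ye^{\|y\|/(Mr)}\tau^{(r)}(y)\leq2e\,\E|K_R|\preceq(r\wedge\ell)^\alpha.
\end{equation}
The last step combines Proposition \ref{prop:box} with the trivial bound $\E|K_R|\leq\chi=\ell^\alpha$.

If $0\conn x$, take a simple open path from $0$ to $x$ and a longest step $(u,v)$ on it. The length of this step lies in $(r/2,r]$ for some $r\in\mathbb D:=\{1,2,4,\dots\}$. The events $\{0\conn_ru\}$, $\{\{u,v\}\text{ is open}\}$ and $\{v\conn_rx\}$ then occur disjointly, so that
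\[
\tau(x)\preceq\sum_{r\in\mathbb D}r^{-d-\alpha}\sum_{u,v:\,\|v-u\|\leq r}\tau^{(r)}(u)\,\tau^{(r)}(x-v).
\]
Put $s=\|x\|$. Every term of the inner sum has $\|u\|+\|x-v\|\geq s-r$. The inner sum is therefore at most $e^{1-s/(Mr)}$ times the square of the left-hand side of \eqref{eq:decay}. Hence
\[
\tau(x)\preceq\sum_{r\in\mathbb D}g(r)e^{-s/(Mr)}
\leq g(s)\Biggl[\,\sum_{r\in\mathbb D,\,r\leq s}\Bigl(\frac sr\Bigr)^{d+\alpha}e^{-s/(Mr)}+\sum_{r\in\mathbb D,\,r>s}\Bigl(\frac sr\Bigr)^{d-\alpha}\Biggr]\preceq g(s),
\]
where the middle inequality holds because $r^{d+\alpha}g(r)$ is non-decreasing and $r^{d-\alpha}g(r)$ is non-increasing.
\end{proof}

\begin{corollary}\label{cor:xi}
For all $0\leq\beta\leq\beta_c$ we have $\chi(\beta)\asymp\xi(\beta)^\alpha$.
\end{corollary}

\begin{proof}
Summing Proposition \ref{prop:upper} shows that, for $R\geq1$,
\begin{equation}\label{eq:sums}
\sum_{x\in\Lambda_R}\tau(x)\preceq R^\alpha\qquad\text{and}\qquad\sum_{x\notin\Lambda_R}\tau(x)\preceq\chi^2R^{-\alpha}.
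\end{equation}
Both $\chi$ and $\xi$ are infinite at $\beta_c$, so let $\beta<\beta_c$. The first bound with $R=\xi$ gives $\chi\preceq\xi^\alpha$. The second sum is at most $\chi/2$ when $R^\alpha$ is a large enough constant multiple of $\chi$, which gives $\xi^\alpha\preceq\chi$.
\end{proof}

\subsection{The triangle diagram}

Proposition \ref{prop:upper} is all that we need to bound $\nabla_\beta$. To pass from $\nabla_\beta$ to the exponents we quote the following inequalities, which hold on every connected unimodular transitive weighted graph and are used nowhere else in the paper. We state them with the normalization $\|J\|_1=1$, which only rescales $\beta$ by a factor of order $1$. The mean-field lower bounds \cite{AN,AB,DCT} are
\begin{equation}\label{eq:mf}
\chi(\beta_c-\eps)\geq\frac1\eps\qquad\text{and}\qquad\P_{\beta_c+\eps}(|K|=\infty)\geq\frac{\eps}{\beta_c+\eps}\qquad(0<\eps<\beta_c).
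\end{equation}
By \cite[Theorem 1.1, Theorem 1.3 and the remark following it]{Htriangle}, for $0<\beta<\beta_c$, $0<\beta_1\leq\beta_2$ and $n\geq1$,
\begin{gather}
\chi'(\beta)\geq\frac{\chi(\beta)(\chi(\beta)-\nabla_\beta)}{3\beta^2\nabla_\beta^2},\label{eq:diff}\\
\P_{\beta_2}(|K|\geq n)\leq2\,\P_{\beta_1}(|K|\geq n)+\frac4{\beta_1}(\beta_2-\beta_1)^2\,\E_{\beta_1}\bigl[|K|\wedge n\bigr].\label{eq:compare}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
In each term of $\nabla_\beta$ other than $x_1=x_2=x_3=0$, the largest of the norms $\|x_i\|$ lies in $(r/2,r]$ for some $r\in\mathbb D$. Bound the corresponding factor by Proposition \ref{prop:upper}, and sum the other two factors over $\Lambda_r$. By \eqref{eq:sums} and the identity $\|\tau\|_1=\ell^\alpha$, we get
\[
\nabla_\beta\preceq1+\sum_{r\in\mathbb D}g(r)(r\wedge\ell)^{2\alpha}=1+\sum_{r\in\mathbb D}r^{3\alpha-d}\Bigl(1\wedge\frac\ell r\Bigr)^{4\alpha}.
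\]
Thus $\nabla_{\beta_c}\preceq1$ if $\alpha<d/3$, and $\nabla_\beta\preceq1+\log\chi(\beta)$ if $\alpha=d/3$.

The rest follows \cite{Htriangle}. By \eqref{eq:mf}, $\chi(\beta)\to\infty$ as $\beta\uparrow\beta_c$, so \eqref{eq:diff} gives $\chi'\succeq\chi^2(\log\chi)^{-\kappa}$ near $\beta_c$. Integrating over $(\beta_c-\eps,\beta_c)$ and writing $\chi_\eps=\chi(\beta_c-\eps)$, we find for small $\eps$ that
\[
\eps\preceq\int_{\chi_\eps}^\infty\frac{(\log s)^\kappa}{s^2}\,ds\preceq\frac{(\log\chi_\eps)^\kappa}{\chi_\eps}.
\]
In particular $\eps\preceq\chi_\eps^{-1/2}$, so $\log\chi_\eps\preceq\log(1/\eps)$. This proves item 2, and substituting it back proves the upper bound on $\chi_\eps$.

For $\beta_1\geq\beta_c/2$, Markov's inequality and \eqref{eq:compare} give $\P_{\beta_2}(|K|\geq n)\preceq(n^{-1}+(\beta_2-\beta_1)^2)\chi(\beta_1)$. The other two upper bounds follow by taking $(\beta_1,\beta_2)=(\beta_c-n^{-1/2},\beta_c)$, and by taking $(\beta_1,\beta_2)=(\beta_c-\eps,\beta_c+\eps)$ and letting $n\to\infty$.

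Two of the lower bounds are \eqref{eq:mf}. For the third, use \eqref{eq:compare} with $(\beta_1,\beta_2)=(\beta_c,\beta_c+\eps)$. Together with \eqref{eq:mf} and the upper bound on the critical tail, it gives
\[
\eps\preceq\P_{\beta_c}(|K|\geq n)+\eps^2\sqrt n\,(\log n)^\kappa.
\]
Now take $\eps$ to be a small enough constant multiple of $n^{-1/2}(\log n)^{-\kappa}$.
\end{proof}

\subsection{Pointwise lower bounds}

Together with Proposition \ref{prop:upper} and Corollary \ref{cor:xi}, the following proposition proves Theorem \ref{thm:twopoint}.

\begin{prop}\label{prop:lower}
For all $\beta_c/2\leq\beta\leq\beta_c$ and $x\neq0$ we have
\[
\tau_\beta(x)\geq\P_\beta\bigl(x\in K_{2\|x\|}\bigr)\succeq g(\|x\|).
\]
\end{prop}

\begin{proof}
Let $R=(\|x\|\wedge\ell)/3$, so that $R\geq1/3$. We first check that $\E|K_R|=\|\sigma_R\|_1\succeq R^\alpha$. If $\|\sigma_R\|_1\|W_{\infty,R}\|_1\geq1/2$, this follows from \eqref{eq:W}. Otherwise, summing Lemma \ref{lem:exit} with $r=\infty$ gives $2\|\sigma_R\|_1\geq\chi=\ell^\alpha\geq R^\alpha$.

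The boxes $\Lambda_R$ and $x+\Lambda_R$ are disjoint subsets of $\Lambda_{2\|x\|}$, and every edge between them has length at most $2\|x\|$. Let $K_R'$ be the cluster of $x$ inside the second box, and put
\[
t=c\beta(2\|x\|)^{-d-\alpha},\qquad Z=t\,|K_R|\,|K_R'|.
\]
The two cluster sizes are independent and identically distributed. Using Proposition \ref{prop:box} and the bound $tR^{d+\alpha}\preceq1$, we get
\[
\E Z\succeq tR^{2\alpha}\asymp g(\|x\|)\qquad\text{and}\qquad\E[Z^2]\preceq t^2R^{d+3\alpha}\preceq tR^{2\alpha}\preceq\E Z.
\]
Given the configurations inside the two boxes, an open edge joins $K_R$ to $K_R'$ with probability at least $1-e^{-Z}\geq Z/(1+Z)$. By the Cauchy--Schwarz inequality,
\[
\P\bigl(x\in K_{2\|x\|}\bigr)\geq\E\Bigl[\frac Z{1+Z}\Bigr]\geq\frac{(\E Z)^2}{\E Z+\E[Z^2]}\succeq\E Z\succeq g(\|x\|).\qedhere
\]
\end{proof}

\end{document}
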